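\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\area}{\operatorname{area}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Infinitely many optimal packings of congruent circles on a square flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The densest packing of $N$ congruent circles on a square flat torus has been known for $N\le8$ and, numerically, for $N=9$. We find it, and prove it unique, for the infinite sequences $N=15,209,2911,\dots$ and $N=30,418,5822,\dots$. This proves a conjecture of Connelly, Funkhouser, Kuperberg and Solomonides. We also obtain their conjectured density bound for all $N$, with the best constant. For large $N$ we show that exactly twelve sequences of their rigid packings of types I and II are optimal. The proofs use Delaunay triangulations and no computer search.
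\end{abstract}

\section{Preface}

\subsection{History}

By the theorem of Thue and Fejes T\'oth \cite{FeT}, congruent circles pack the plane with density at most $\pi/\sqrt{12}$. In a bounded container the optimum depends irregularly on the number of circles, and exact answers usually come one value at a time. The square torus has no boundary, so its only obstruction is arithmetic: the triangular lattice has no square sublattice. Musin and Nikitenko \cite{MN} were led to this container by Usikov's question on super resolution of images.

\subsection{The formal statement}

For $N\ge2$, let $d(N)$ be the largest possible minimal distance among $N$ points of $\R^2/\Z^2$. It is convenient to rescale. A \emph{packing} is a set of $N$ points of $\R^2/L\Z^2$ with mutual distances at least $1$, and its \emph{excess} is
$$E=L^2-\tfrac{\sqrt3}2N.$$
The least possible excess is $E(N)=d(N)^{-2}-\frac{\sqrt3}2N$.

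\subsection{Known results for the torus}

The cases $N\le5$ were solved in \cite{Dick}. Musin and Nikitenko \cite{MN} solved $N=6,7,8$ by a computer search through contact graphs. The values are:
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$N$&2&3, 4&5&6&7, 8\\ \hline
$d(N)^{-2}$&2&$2+\sqrt3$&5&$6.237\ldots$&$4+2\sqrt3$
\end{tabular}
\end{center}
Their conjecture $d(9)^{-2}=5+2\sqrt3$ was confirmed numerically by Smirnov and Voloshinov \cite{SV}. We know of no solved case with $N\ge10$.

Vectors $\bu,\bv\in\Z^2$ with $\det(\bu,\bv)=N$ define the \emph{lattice arrangement} $(\Z\bu+\Z\bv)/N$ of $N$ points in $\R^2/\Z^2$. Connelly, Funkhouser, Kuperberg and Solomonides \cite{CFKS} studied two kinds, given by integers $a>b>0$:
\begin{center}
\begin{tabular}{llll}
type I:&$\bu=(a,-b),\ \bv=(a,b)$,&$N=2ab$,&$m=3b^2-a^2$;\\
type II:&$\bu=(a,b),\ \bv=(b,a)$,&$N=a^2-b^2$,&$m=a^2-4ab+b^2$.
\end{tabular}
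\end{center}
In both cases $m=|\bv-\bu|^2-|\bu|^2$. The arrangement is called \emph{rigid} if $\gcd(a,b)=1$ and $m>0$. Its minimal distance is then $\sqrt{a^2+b^2}/N$. They conjectured that the rigid arrangements with $m=1$ and $m=2$, which come from convergents of $2-\sqrt3$ and $1/\sqrt3$, are optimal. With $\rho(N)$ the best density, they also conjectured that the \emph{Markov constant}
$$M(N)=\frac{\pi}{2N\,(\pi/\sqrt{12}-\rho(N))}=\frac3{2E(N)}+\frac{\sqrt3}N$$
is bounded. They proved the corresponding bound $6.25$ for rigid grid-like packings of more than two circles.

\section{Main results}

\begin{thm}\label{t1}
Every rigid arrangement of type I or II with $m=1$ or $m=2$ is optimal, and it is the only optimal arrangement of $N$ points up to isometry.
\end{thm}

The first cases are:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc|ccc}
&\multicolumn{3}{c|}{$m=1$ (type II)}&\multicolumn{3}{c}{$m=2$ (type I)}\\ \hline
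$N$&15&209&2911&30&418&5822\\
$d(N)$&$\frac{\sqrt{17}}{15}$&$\frac{\sqrt{241}}{209}$&$\frac{\sqrt{3361}}{2911}$&$\frac{\sqrt{34}}{30}$&$\frac{\sqrt{482}}{418}$&$\frac{\sqrt{6722}}{5822}$
\end{tabular}
\end{center}

\begin{thm}\label{t2}
If $N\ge2$ is not one of the numbers $15,209,2911,\dots$ with $m=1$, then $E(N)\ge2-\sqrt3$. Equality holds for $N=2$ and $N=4$. Consequently $M(N)\le M(15)=6.240\ldots$ for all $N\ge3$, with equality only for $N=15$.
\end{thm}

\begin{thm}\label{t3}
There is $N_0$ such that a rigid arrangement of type I or II with $N\ge N_0$ points is optimal if and only if $(a,b)$ is obtained
\begin{itemize}
\item for type I, from $(3,2)$, $(4,3)$, $(5,3)$, $(5,4)$ or $(8,5)$ by iterating the map $(a,b)\mapsto(2a+3b,a+2b)$;
\item for type II, from one of $(4,1),(5,1),\dots,(10,1)$ by iterating the map $(a,b)\mapsto(4a-b,a)$.
\end{itemize}
In these cases it is the only optimal arrangement up to isometry.
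\end{thm}

\begin{thm}\label{t4}
Let $d_{\rm lat}(N)$ be the largest minimal distance of a lattice arrangement with at least $N$ points. If $N\to\infty$ and $E(N)$ stays bounded, then $d(N)^{-2}=d_{\rm lat}(N)^{-2}+o(1)$.
\end{thm}

\section{Basic definitions and preliminary results}

\noindent{\bf Delaunay triangles.} A packing is \emph{saturated} if no point can be added. Its Delaunay triangulation then has $2N$ triangles, with circumradii below $1$. So all edges have length in $[1,2)$ and all angles lie in $(\pi/6,2\pi/3)$. The two angles opposite an edge sum to at most $\pi$. Put
$$F(\ell)=\tfrac\ell2\sqrt{4-\ell^2},\qquad \psi(\ell)=F(\min(\ell,\sqrt2))-\tfrac{\sqrt3}2,$$
$$t(\ell)=2\arcsin\tfrac{\min(\ell,\sqrt2)}2-\tfrac\pi3\in[0,\tfrac\pi6].$$
The function $\psi$ is concave and nondecreasing, and $\psi=\sin(\frac\pi3+t)-\frac{\sqrt3}2$. For a triangle with sides $a,b,c$ and opposite angles $A,B,C$ we will use
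\begin{equation}\label{der}
\partial\area/\partial(a^2)=\tfrac14\cot A .
\end{equation}

\begin{prop}\label{p1}
A Delaunay triangle has area at least $\sqrt3/4$. If the angle opposite a side $\ell$ is not obtuse, the area is at least $\sqrt3/4+(\ell-1)/15$.
\end{prop}
\begin{proof}
The area is at least $\frac{\sqrt3}4ab$, where $a,b$ are the two shorter sides. This gives the first claim, and the second for obtuse triangles. The triples of squared sides of non-obtuse triangles form a convex set, on which the area is monotone by \eqref{der}. Comparison with the sides $1,1,\min(\ell,\sqrt2)$ gives the bound $\sqrt3/4+\psi(\ell)/2$, which suffices.
\end{proof}

This is the classical proof that $E\ge0$ (see \cite{CW}). It follows that at most $2E/\sqrt3$ points can be added to a packing. In particular, packings with $E\le1/2$ are saturated.

\begin{prop}\label{p2}
In a Delaunay triangle
\begin{align*}
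A-\tfrac\pi3&\le t(a)+(A-\tfrac\pi2)_+,\\
\tfrac\pi3-A&\le\tfrac12\bigl(t(b)+t(c)+(B-\tfrac\pi2)_++(C-\tfrac\pi2)_+\bigr).
\end{align*}
\end{prop}
\begin{proof}
The first inequality follows from $a^2\ge4bc\sin^2(A/2)\ge4\sin^2(A/2)$. For the second, assume $A<\pi/3$ and $b\le c$. If $b\ge\sqrt2$, it follows from $A>\pi/6$.

If $c\le\sqrt2$, decrease $a$ to $1$, which decreases $A$. For the sides $1,1,c$ we have $A=\pi/3-t(c)/2$. As the second side grows from $1$ to $b$, we have $C\ge\pi/3$, so $-dA=\cot C\,db/b\le db/\sqrt3\le dt(b)/2$.

If $b<\sqrt2<c$, we may assume $C\ge\pi/2$, since opening $C$ to $\pi/2$ with $a,b$ fixed decreases $A$. Then
$$\tan\tfrac{B-A}2=\tfrac{b-a}{b+a}\cot\tfrac C2\le\tfrac{b-1}2\le\tan\tfrac{t(b)}2 .$$
So $2A\ge\pi-C-t(b)$, as required.
\end{proof}

\noindent{\bf Regular triangulations.} A triangulation of the torus is \emph{regular} if all degrees equal $6$. It is then combinatorially a quotient of the triangular tiling \cite{IKRSS}, and the positions of the vertices are a linear function plus a periodic one. The linear part is a lattice arrangement of $N$ points, the \emph{mean lattice}, with basis $u=L\bu/N$, $v=L\bv/N$. We index the vertices $y(x)$ by the points $x$ of the mean lattice and put
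$$U_x=y(x+u)-y(x),\qquad V_x=y(x+v)-y(x),\qquad W_x=V_x-U_x .$$
These are the edges in the three directions. Their averages are $u$, $v$ and $w=v-u$. Any of the three directions may be labelled $w$.

Let $\bw=\bv-\bu$, and let $r,r+r',r+r''$ be the numbers $|\bu|^2,|\bv|^2,|\bw|^2$ in increasing order. Their half-sum $S$ is an integer, and Heron's formula gives
\begin{equation}\label{pell}
S^2-3N^2=r'^2-r'r''+r''^2 .
\end{equation}
Write $\bw=G\bw_0$ with $\bw_0$ primitive. The edges $W_x$ form $G$ closed \emph{rows} of $N/G$ edges each.

Suppose that $|\bu|=|\bv|$, and put $m=|\bw|^2-|\bu|^2$. Then $S^2-3N^2=m^2$, and $\bu+\bv$ is perpendicular to $\bw$. With $\nu=|\bw_0|^2$ and the integer $H=|\bu+\bv|/|\bw_0|$ we get
\begin{equation}\label{iso}
\nu(3G^2-H^2)=4m,\qquad 2N=\nu GH .
\end{equation}
The cases $\nu=1$ and $\nu=2$ give types I and II.

\begin{prop}\label{p3}
An arrangement of type I or II with squarefree $m$ is determined among all lattice arrangements, up to isometry, by $|\bu|,|\bv|,|\bw|$.
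\end{prop}
\begin{proof}
We have $\nu\mid4m$ and $4\nmid\nu$, so $\nu$ is the squarefree part of $|\bw|^2$. Thus $\nu\in\{1,2\}$, $G$ and $H$ are determined.
\end{proof}

\section{The idea of the proof}

Each Delaunay edge longer than $1$ consumes a definite part of the excess. A small excess therefore cannot pay for vertices of degree other than $6$. Equation \eqref{pell} then identifies the mean lattice. Its closed rows consume almost all of the excess, and the rest is too little to bend the lattice.

For larger but bounded excess we remove the defects by cutting and pasting. We then compute exactly when bending is profitable.

\section{Technical details}

For a Delaunay edge $e$, write $\psi_e$ and $t_e$ for the values at its length. Let $\eps_e\in[0,\pi/6)$ be the amount by which the larger opposite angle exceeds $\pi/2$, or $0$ if neither angle is obtuse. If $\eps_e>0$, then $|e|^2\ge2+2\sin\eps_e$, and the other opposite angle is at most $\pi/2-\eps_e$.

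\begin{lemma}\label{l1}
If $E\le1/2$, then $E\ge\sum_e(\psi_e+\eps_e/6)$.
\end{lemma}
\begin{proof}
Let $D(\eps)=\eps/6+(1-\cos\eps)/2$. On $[0,\pi/6]$ we have
$$D(\eps)\le\eps/6+\eps^2/4\le0.32\sin\eps .$$
For a side $e$, charge a triangle $\frac12\cos\eps_e-\frac{\sqrt3}4$ if its angle opposite $e$ is obtuse, and $\frac12\psi_e+D(\eps_e)$ otherwise. The two charges for $e$ add up to $\psi_e+\eps_e/6$. We show that each triangle can pay its charges from $\area-\sqrt3/4$. A charge of the second kind is at most
\begin{equation}\label{charge}
\tfrac{\sqrt3}{12}(|e|^2-1)\le\tfrac{\sqrt3}4(|e|-1).
\end{equation}
For $\eps_e=0$ this follows from the concavity of $\psi$ as a function of $|e|^2$. Otherwise it follows from $|e|^2\ge2+2\sin\eps_e$.

Consider an obtuse triangle with angle $\pi/2+\eps$ between the sides $a,b$. After paying for the long side it has $\frac12(ab-1)\cos\eps\ge\frac{\sqrt3}4(a+b-2)$ left. This is enough by \eqref{charge}.

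Now take a non-obtuse triangle with squared sides $x\le y\le z$ and corresponding numbers $\eps_x,\eps_y,\eps_z$. We grow it from $(1,1,1)$ and apply \eqref{der}.

\emph{Case $z\le2$.} While a squared side $\tau$ grows, the opposite angle has cosine at least $(2-\tau)/2$. So the area grows at least as fast as $\psi/2$, and all three charges are paid.

\emph{Case $y\le2<z$.} Here $\eps_x=\eps_y=0$. Passing to $(1,1,2)$ gains $\psi(\sqrt2)/2$. Next grow $y$ and $x$. The angle opposite the growing side now has cosine at least
$$\frac{3-\tau}{2\sqrt2}\ge\frac{2-\tau}2+\frac15 .$$
So its cotangent exceeds the previous bound by at least $1/5$. This pays for $x$ and $y$ with a surplus of $(x+y-2)/20$. Since $x+y-z\ge2\sin\eps_z$ and $z-2\ge2\sin\eps_z$, the surplus is at least $\frac15\sin\eps_z$. Finally, growing the last side from $2$ to $z$ gains at least $\frac14(z-2)\tan\eps_z\ge\eps_z^2/2$. These two amounts cover $D(\eps_z)$.

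\emph{Case $y>2$.} Pass through $(1,y,y)$ and $(x,y,y)$ to $(x,y,z)$. The middle step gains at least $\frac{\sqrt3}{12}(x-1)$, which pays for $x$. After paying $\psi(\sqrt2)/2$ for each of $y$ and $z$, we keep at least
\begin{align*}
Z&=\tfrac14(\sqrt{4y-1}-\sqrt3)-(1-\tfrac{\sqrt3}2)+\tfrac14(z-y)\tan\eps_z\\
&\ge0.094+0.1677(\min(y,3)-2)+\tfrac14(z-y)\tan\eps_z .
\end{align*}
We need $Z\ge D(\eps_y)+D(\eps_z)$. If $\eps_z\le1/3$, the first term covers $D(\eps_z)$ and the second covers $D(\eps_y)$.

If $\eps_z>1/3$, then $\frac14\tan\eps_z>0.0838$. Putting $\eps=\eps_y+\eps_z$, we get
$$Z\ge0.094+0.1676(\sin\eps_y+\sin\eps_z)\ge0.094+0.16\,\eps .$$
The smallest angle is at least $\eps$, so the area is at least $\sqrt{1+3\eps/\pi}\,\sin\eps$. For $\eps\ge\pi/4$ this exceeds $\sqrt3/4+1/2$, which is impossible when $E\le1/2$. So $\eps<\pi/4$ and $\eps_y^2+\eps_z^2\le(\pi/6)^2+(\pi/12)^2$. Hence $D(\eps_y)+D(\eps_z)\le\eps/6+0.086\le Z$.
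\end{proof}

Put $\lambda=(1-\frac{\sqrt3}2)/\frac\pi6=0.2558\ldots$ and $\tau_e=t_e+\frac34\eps_e$. Concavity gives $\psi_e\ge\lambda t_e$, and $t_e=\pi/6$ whenever $\eps_e>0$. Hence
\begin{equation}\label{cost}
\psi_e+\eps_e/6\ge\lambda(t_e+\eps_e/2),\qquad \psi_e+\eps_e/6\ge\tfrac3{4\pi}\tau_e .
\end{equation}
The second inequality is strict if $\tau_e>0$.

\begin{lemma}\label{l2}
(a) If $E<2-\sqrt3$, the Delaunay triangulation is regular.

(b) If $E\le1/2$ and $L>4$, it is either regular or becomes regular after one edge flip. In the second case, let $v_1v_2$ be the new edge. Then the Delaunay edges having an endpoint adjacent to $v_1$ or $v_2$ contribute at least $3/8$ to the sum in Lemma \ref{l1}.
\end{lemma}
\begin{proof}
Let $\kappa=6-\deg$ and $K=\sum|\kappa|$. The number $K$ is even. By a theorem of Jendrol' and Jucovi\v c \cite{JJ} (see \cite[Theorem 1]{IKRSS}), no triangulation of the torus has exactly two exceptional vertices, of degrees $5$ and $7$. So $K\ne2$ for every triangulation. Assume $K\ge4$.

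For an edge $e$, let $n_e$ be the number of opposite vertices with $\kappa>0$ plus the number of endpoints with $\kappa<0$. At each vertex, the differences between the angles and $\pi/3$ add up to $\kappa\pi/3$. Apply the first inequality of Proposition \ref{p2} where $\kappa>0$, and the second where $\kappa<0$. This gives
\begin{equation}\label{curv}
\tfrac\pi3K\le\sum_e(n_et_e+c_e\eps_e),
\end{equation}
where $c_e\le2$ always, and $c_e\le3/2$ if $n_e\le2$. As $n_e\le4$, \eqref{cost} yields $E\ge\lambda\pi/3=2-\sqrt3$. This proves (a).

If $L>4$, there are no multiple edges, and the four vertices around an edge are distinct. Flipping $e$ replaces $K$ by $K-2(n_e-2)$, which cannot equal $2$. So either $n_e\le K/2$ for all $e$, or $K=4$ and some edge $e_0$ has $n_{e_0}=4$. In the first case \eqref{curv} gives $\frac\pi3K\le\frac K2\sum\tau_e$, so $E>1/2$ by \eqref{cost}.

In the second case, flipping $e_0$ gives a regular triangulation, and every other edge has $n_e\le2$. The angles opposite $e_0$ sum to at most $\pi$, so we may take $c_{e_0}=1$. Then \eqref{curv} gives
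$$\sum_{n_e>0}\tau_e\ge\tfrac{2\pi}3-t_{e_0}\ge\tfrac\pi2 .$$
Every edge in this sum has an endpoint adjacent to $v_1$ or $v_2$. Now apply \eqref{cost}.
\end{proof}

Identify the plane with $\mathbb C$ and put $\zeta=e^{i\pi/3}$. For all vectors $U,V$,
\begin{equation}\label{defid}
|V-\zeta U|^2=\tfrac12\bigl(|U|^2+|V|^2+|V-U|^2\bigr)-\sqrt3\det(U,V).
\end{equation}
If $U,V$ is a positively oriented pair of sides leaving a vertex of a triangle $T$, then $\df T=|V-\zeta U|$ does not depend on the vertex.

\begin{lemma}\label{l3}
If $E\le1/2$ and the Delaunay triangulation is regular, then
$$2L\sqrt{S-\sqrt3N}\le10.2\,E .$$
For the flipped triangulation of Lemma \ref{l2}(b), the bound is $10.2\,E+4$.
\end{lemma}
\begin{proof}
Let $C$ be the largest angle of a Delaunay triangle $T$, between the sides $a,b$. Then
$$\df T\le(a-1)+(b-1)+(C-\tfrac\pi3)\le\tfrac4{\sqrt3}\bigl(\area T-\tfrac{\sqrt3}4\bigr)+(C-\tfrac\pi3).$$
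Proposition \ref{p2} and \eqref{cost} give $\sum\df T\le(4/\sqrt3+2/\lambda)E\le10.2\,E$. By \eqref{defid}, $2L\sqrt{S-\sqrt3N}$ is the modulus of
$$2N(v-\zeta u)=\sum_x\bigl[(V_x-\zeta U_x)+(V_{x+u}-\zeta U_{x+v})\bigr].$$
The two terms have moduli $\df T$ for the two triangles at $W_x$. This proves the first claim.

If there is a flip, label the directions so that the new edge is some $W_x$. Regroup its bracket as $(V_{x+u}-\zeta U_x)+(V_x-\zeta U_{x+v})$. Replacing $\zeta$ by $\zeta^2=\zeta-1$ changes each term by less than $2$, and turns the two moduli into $\df T$ for the two removed Delaunay triangles.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Let $\bu,\bv$ be the given pair and $S_0=\sqrt{3N^2+m^2}$. Put $L=N/|\bu|$, so that $|u|=|v|=1$. We show that every packing of $N$ points in this torus is the given lattice up to isometry. This gives both optimality and uniqueness.

For $m=1$ we have $3|\bu|^2=2S_0-1$, and therefore
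\begin{equation}\label{Eform}
E=\frac14\cdot\frac{\sqrt3N}{S_0-1/2}\Bigl(1-\frac2{S_0+\sqrt3N}\Bigr)<\frac14 .
\end{equation}
This equals $0.2449\ldots$ for $N=15$ and exceeds $0.249$ for $N\ge209$. The arrangements with $m=2$ arise from those with $m=1$ by $(a,b)\mapsto(a+b,a-b)$. This doubles $N$, $L^2$ and $E$, so they have $0.48<E<1/2$ and $L>5.09$.

\subsection{First step: the mean lattice}

Lemma \ref{l2} gives a regular triangulation, with a flip possible only if $m=2$. Lemma \ref{l3} gives $S-\sqrt3N<1$. Indeed, otherwise $2L\le2.55$ for $m=1$ and $2L\le9.1$ for $m=2$. So $S=S_0$.

By \eqref{pell}, $(r',r'')$ is $(0,m)$ or $(m,m)$. Since $2S_0\equiv m\pmod3$, it is $(0,m)$. By Proposition \ref{p3}, we may assume that the mean lattice is the given one.

Put $\omega=|w|$, $\Gamma=N(\omega-1)$ and $\sigma(\ell)=\psi(\ell)/(\ell-1)$. We have $\omega^2\le18/17$, so $\omega<1.03$. Also $L^2=NF(\omega)$. Hence
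$$E=\Gamma\sigma(\omega),\qquad 0.42\,m<\Gamma=\frac{mF(\omega)}{1+\omega}<0.44\,m .$$
On $[1,\sqrt2]$ the function $\sigma$ is decreasing and concave, because $F'$ is. Its values at $1.03$, $1.14$ and $1.17$ are $0.5626\ldots$, $0.5046\ldots$ and $0.4875\ldots$. Therefore
\begin{equation}\label{slope}
\sigma(\omega)-\sigma(\ell)\le0.54\,(\ell-\omega)\qquad(\omega\le\ell\le1.17).
\end{equation}

The number of rows $G$ is $a-b$ for $m=1$ and $2b$ for $m=2$, so $G\ge3m$. The length of each row exceeds its number of edges by at least $\delta=\Gamma/G<0.147$. By concavity of $\psi$, a row of Delaunay edges contributes at least $\psi(1+\delta)=\delta\sigma(1+\delta)$ to Lemma \ref{l1}.

Suppose that a flip was made. The neighbours of $v_1$ and $v_2$ lie in at most four rows, and $G\ge6$. So Lemma \ref{l2}(b) gives
$$E\ge\tfrac38+(1-\tfrac4G)\Gamma\sigma(1+\delta)\ge\tfrac38+\tfrac13\cdot0.84\cdot0.48>\tfrac12,$$
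a contradiction. Thus the Delaunay triangulation itself is regular.

\subsection{Second step: no bending}\label{bend}

Put $\alpha_x=|U_x|-1$ and $\beta_x=|V_x|-1$. Let $\alpha$ and $\beta$ be their sums over $x$, and let $s=\alpha+\beta$. Let $\Psi$ be the sum of $\psi_e$ over the edges $U_x$ and $V_x$. The bound for the rows and \eqref{slope} give
$$\Psi\le\Gamma\bigl(\sigma(\omega)-\sigma(1+\delta)\bigr)\le0.88\cdot0.54\cdot0.147<0.07<\psi(1.14).$$
So these edges are shorter than $1.14$. Hence $\Psi\ge s/2$ and $s\le0.14$.

Consider the periodic functions
$$P(x)=\langle y(x)-x,u\rangle,\qquad Q(x)=\langle y(x)-x,v\rangle .$$
We have $P(x+u)-P(x)\le\alpha_x$. As $\bu$ is primitive, steps by $u$ visit all $N$ points. So any two values of $P$ differ by at most $\alpha$. Likewise any two values of $Q$ differ by at most $\beta$. It follows that $\langle W_x,w\rangle\le\omega^2+s$.

Let $\ell_x=\max(1,\langle W_x,w\rangle/\omega)$. Then
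$$\ell_x\le|W_x|,\qquad \ell_x\le\omega+s\le1.17,\qquad \sum(\ell_x-1)\ge\Gamma .$$
So the edges $W_x$ contribute at least $\Gamma\sigma(\omega+s)$ to Lemma \ref{l1}, and
$$s/2\le\Psi\le\Gamma\bigl(\sigma(\omega)-\sigma(\omega+s)\bigr)\le0.88\cdot0.54\,s .$$
Thus $s=0$. The $U_x$ are unit vectors whose average is the unit vector $u$, so $U_x=u$. Similarly $V_x=v$. \qed

\section{Proof of Theorem \ref{t2}}

For $N\le8$ use the known values. Let $N\ge9$, and take a packing with $E<2-\sqrt3$. Its Delaunay triangulation is regular. Lemma \ref{l3} and $L^2\ge\sqrt3N/2$ give $2\sqrt3N(S-\sqrt3N)<7.5$. Hence $0<S^2-3N^2<8$.

By \eqref{pell} this number is $1$, $3$, $4$ or $7$. The values $3$ and $7$ are impossible modulo $4$. So we can label the directions to have $|\bu|=|\bv|$ and $m\in\{\pm1,\pm2\}$. Then $\nu\in\{1,2\}$, and \eqref{iso} modulo $3$ leaves
$$(m,\nu)=(1,2),\ (2,1),\ (-1,1),\ (-2,2).$$
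The first case gives the excepted values of $N$. In the second, $E(N)>0.48$ by Theorem \ref{t1}.

In the last two cases $H^2-3G^2=4$. As $N\ge9$, we have $H\ge14$, so $4G^2/H^2>1.3$. From \eqref{iso} and $|w|^2=4L^2/(\nu H^2)$ we obtain
\begin{equation}\label{short}
G^2(1-|w|^2)=\frac{4G^2}{H^2}\Bigl(\frac H{H+\sqrt3G}-\frac E\nu\Bigr)>0.3 .
\end{equation}
The edges of a row have lengths at least $1$ and average $w$. So their directions cannot fit in an arc shorter than $2\arccos|w|$. The row is closed, so its total absolute turning is at least $4\arccos|w|\ge4\sqrt{1-|w|^2}$.

On the other hand, the turning at a vertex is at most half the sum of $|A-\pi/3|$ over its six angles $A$. Summing over all vertices, and using Proposition \ref{p2} and \eqref{cost}, we get
$$4G\sqrt{1-|w|^2}\le\sum_A(A-\tfrac\pi3)_+\le\sum_e(2t_e+\eps_e)\le\frac{2E}\lambda<\frac{2\pi}3 .$$
This contradicts \eqref{short}, since $\pi^2/36<0.3$.

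For $N\ge3$ outside the excepted sequence, it follows that
$$M(N)\le\frac{3}{2(2-\sqrt3)}+\frac{\sqrt3}3<6.18 .$$
Inside the sequence, Theorem \ref{t1} and \eqref{Eform} give $M(15)=6.240\ldots$, and $M(N)<6.04$ for $N\ge209$. \qed

\section{Proof of Theorems \ref{t3} and \ref{t4}}

\subsection{Packings with bounded excess}

We use two standard inequalities on a bounded connected Lipschitz domain in the plane.
\begin{itemize}
\item (Sobolev \cite{EG}.) A function of bounded variation differs from its mean, in $L^2$, by at most a constant times its total variation.
\item (Korn--Poincar\'e \cite{Temam}.) For a vector field $f\in W^{1,1}$ there are a skew matrix $A$ and a vector $b$ with $\|f-Ax-b\|_1\le C\|\sym\nabla f\|_1$.
\end{itemize}
When the domain is dilated by $R$, the first constant is unchanged and the second is multiplied by $R$. The next lemma is in the spirit of the rigidity estimates of \cite{FJM}. Its implied constants are absolute.

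\begin{lemma}\label{l4}
Consider a saturated packing and an embedded annulus with radii $R\ge100$ and $8R$. Suppose that $\sum(|e|-1)\le\eta$ over the sides of the Delaunay triangles meeting the annulus, with $\eta$ sufficiently small. Then there are a unit triangular lattice $\mathcal H$ and a simple closed edge path around the annulus whose vertices have total distance $O(\eta)$ from $\mathcal H$.
\end{lemma}
\begin{proof}
All vertices in the annulus have degree $6$. Let $\Omega$ be a sector of angle $3\pi$ in its universal cover. Both inequalities hold on $\Omega$, which is a union of overlapping plane sectors. There is a continuous map $\phi$ on $\Omega$ taking each triangle affinely, with its orientation, to a triangle of the unit triangular tiling.

The distance from $\nabla\phi$ to $SO(2)$ is $O(\eta)$ in $L^1$ and in $L^2$. The gradients on adjacent triangles agree on the common edge, so $\nabla\phi$ has total variation $O(\eta)$. By the Sobolev inequality, after rotating the tiling, $\|\nabla\phi-I\|_2=O(\eta)$. Since
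$$|\sym\nabla\phi-I|=O\bigl(\dist(\nabla\phi,SO(2))+|\nabla\phi-I|^2\bigr),$$
the Korn--Poincar\'e inequality gives $\|\phi-x-Ax-b\|_1=O(R\eta)$.

The $L^2$ bound and the ordinary Poincar\'e inequality give $|A|=O(\eta/R)$. So $I+A$ may be replaced by the rotation $e^A$. Thus $\phi$ is within $O(R\eta)$ of a rigid motion in $L^1$. As $\phi$ is piecewise affine, the vertices between the radii $2R$ and $7R$ have total distance $O(R\eta)$ from a unit triangular lattice $\mathcal H$.

By averaging, for some radius $\varrho\in[3R,6R]$ the vertices between the radii $\varrho$ and $\varrho+2$ have total distance $O(\eta)$ from $\mathcal H$. Take the outer boundary of the union of the triangles that meet the open disk of radius $\varrho$.
\end{proof}

\begin{lemma}\label{l5}
Consider packings $X$ with $N\to\infty$ and bounded excess. Along a subsequence, each torus has a regular triangulation with $n$ vertices, $N\le n\le N+O(1)$, such that:
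\begin{enumerate}
\item[(i)] if $n=N$, its vertex set is $X$;
\item[(ii)] $\sum_x(|U_x-u|^2+|V_x-v|^2+|W_x-w|^2)\to0$;
\item[(iii)] each of $|u|,|v|,|w|$ lies between $1-o(1/N)$ and $1+O(1/N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Saturate $X$ by adding $O(1)$ points. Proposition \ref{p1} gives $\sum(|e|-1)\le45E$. Fix a small $\delta>0$. The number of edges longer than $1+\delta$ is bounded. Along a subsequence they form clusters of bounded diameter whose mutual distances tend to infinity.

Fix $\eta$ much smaller than $\delta$ divided by the number of clusters. Around each cluster, one of a bounded number of disjoint annuli satisfies the hypothesis of Lemma \ref{l4}.

Round the vertices of the resulting path to $\mathcal H$. This gives a simple closed edge path in $\mathcal H$ whose enclosed area differs by $O(\eta)$. Replace the triangles inside the old path by those of $\mathcal H$ inside the new path, keeping the boundary vertices in their old positions. If this adds $j$ vertices, it adds $2j$ triangles. So the sum of $\area-\sqrt3/4$ over the removed triangles is $\frac{\sqrt3}2j+O(\eta)$. This sum is at least $\delta/15$, so $j\ge1$. The total of the numbers $j$ is at most $2E/\sqrt3+1$.

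Now all edge lengths are within $\delta$ of $1$, so the triangulation is regular. Moreover, (i) holds, $\sum\bigl||e|-1\bigr|\le45E+\delta$, and $\sum(1-|e|)_+\le\delta$. Let $\delta\to0$ by a diagonal argument.

Apply \eqref{defid} to $U-u$ and $V-v$, where $U,V$ are the sides of a triangle in the directions $u,v$, and sum over all triangles. The determinants add up to $0$, because the mean lattice covers the same area. So the sum in (ii) equals
$$\sum_T|(V-\zeta U)-(v-\zeta u)|^2\le\sum_T(\df T)^2=O\Bigl(\sum_e(|e|-1)^2\Bigr)\to0 .$$
Finally, (iii) follows from $n|u|^2=\sum|U_x|^2-\sum|U_x-u|^2$ and its analogues.
\end{proof}

Apply Lemma \ref{l5} to optimal packings. By (iii), the mean lattice gives $d_{\rm lat}(N)^{-2}\le L^2+o(1)$ along a subsequence of any given sequence. Since $d_{\rm lat}(N)\le d(N)$, Theorem \ref{t4} follows.

\subsection{The twelve sequences}

Take a rigid arrangement of type I or II, scaled so that $|u|=|v|=1$. Let $\gamma\in(\pi/3,\pi/2)$ be the angle between $u$ and $v$. Each of $u,v$ generates the group of $N$ points, and a reflection of the torus exchanges them. So $u=kv$ and $v=ku$ in this group, with $0<k<N$.

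Let $\Phi$ be the form $3y^2-x^2$ for type I and $x^2-4xy+y^2$ for type II. Then $\Phi(\bv)=m$, and the associated bilinear form satisfies $\Phi(\bu,\bv)=\langle\bu,\bv\rangle-2|\bu|^2$. The vectors $\mathbf e=(\bu-k\bv)/N$ and $\bv$ form a positive basis of $\Z^2$. Hence
\begin{equation}\label{B}
B:=-\Phi(\mathbf e,\bv)=\frac{mk}N+\frac{2-\cos\gamma}{\sin\gamma}
\end{equation}
is an integer with $B^2-3=m\Phi(\mathbf e)$. The last fraction lies in $(\sqrt3,2)$, so $2\le B\le m+1$. For $B\le8$ this leaves twelve pairs $(m,B)$:
\begin{gather*}
(1,2),\ (6,3),\ (13,4),\ (22,5),\ (33,6),\ (46,7),\ (61,8),\\
(3,3),\ (11,5),\ (2,3),\ (23,7),\ (11,6).
\end{gather*}
The first line comes from $(a,b)=(4,1),\dots,(10,1)$. The second comes from the five starting pairs of type I, in the order of Theorem \ref{t3}.

The pair $(m,B)$ determines the coefficients of $\Phi$ in the basis $\mathbf e,\bv$. The two forms are inequivalent modulo $3$, so $(m,B)$ determines the type, and it determines $\bv$ up to a proper automorph of $\Phi$. Up to sign, these automorphs are the powers of the maps in Theorem \ref{t3}. They preserve $m$ and $B\bmod m$, hence $B$. So it remains to show that, for large $N$, the arrangement is optimal exactly when $B\le8$.

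\subsection{Optimality for $B\le8$}

Fix $(m,B)$ and let $N\to\infty$. Then $\gamma\to\pi/3$, the excess tends to $m/4$, and $k/N$ tends to the irrational number $\theta=(B-\sqrt3)/m$. Suppose that infinitely many of these tori contain a packing of $N$ points not isometric to the lattice. Apply Lemma \ref{l5} to these packings.

Let $S$ and $S_0$ belong to the mean lattice and the given lattice, respectively. By (iii) and \eqref{pell}, $S^2-3n^2$ is bounded. So both $S-\sqrt3n$ and $S_0-\sqrt3N$ tend to $0$. Since $n-N$ is bounded and $\sqrt3$ is irrational, eventually $n=N$ and $S=S_0$.

By (iii), the three integer squared lengths of the mean lattice are at least $a^2+b^2$. Their sum is $3(a^2+b^2)+m$, and $S^2-3N^2=m^2$. This forces two of them to equal $a^2+b^2$. All twelve values of $m$ are squarefree, so by Proposition \ref{p3} the mean lattice is the given one.

We use the notation of Section \ref{bend}. We have $s>0$. Also $s\to0$, by (ii) and the identity $\sum|U_x-u|^2=\sum(2\alpha_x+\alpha_x^2)$ with its analogue for $V$. Put
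\begin{align*}
p_x&=P(x+u)-P(x),& f_x&=Q(x+u)-Q(x),\\
q_x&=Q(x+v)-Q(x),& g_x&=P(x+v)-P(x).
\end{align*}
All four have mean zero and are $O(s)$ uniformly. Since $p_x\le\alpha_x$ and $q_x\le\beta_x$, we have $\sum(|p_x|+|q_x|)\le2s$. As
$$|U_x-u|^2\sin^2\gamma=f_x^2+p_x^2-2f_xp_x\cos\gamma,$$
and similarly for $V$, we obtain
\begin{equation}\label{var}
\alpha=(\tfrac23+o(1))\sum f_x^2+O(s^2),\qquad \beta=(\tfrac23+o(1))\sum g_x^2+O(s^2).
\end{equation}
The condition $|W_x|\ge1$ reads
$$f_x+g_x\le\tfrac12(\omega^2-1)+p_x+q_x+\tfrac12|W_x-w|^2 .$$
Hence
\begin{equation}\label{con}
f_x+g_x\le\frac{\sqrt3m/4+o(1)}N+e_x,\qquad e_x\ge0,\quad\sum e_x=O(s).
\end{equation}

Let $D_x=U_{x+v}-U_x=V_{x+u}-V_x$. By (ii), uniformly in $x$,
$$\alpha_{x+v}-\alpha_x=\langle D_x,u+o(1)\rangle,\qquad \beta_{x+u}-\beta_x=\langle D_x,v+o(1)\rangle .$$
So $\sum|D_x|=O(s)$. Since $f_{x+v}-f_x=\langle D_x,v\rangle$, it follows that
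\begin{equation}\label{arc}
f_x=\sum_{j=0}^{k-1}\beta_{x+jv}-\frac kN\beta+o(s)\quad\text{uniformly in }x .
\end{equation}
Indeed, the difference between $f_x$ and the main term has mean zero and total variation $o(s)$ along the $v$-cycle. The symmetric formula holds for $g_x$.

Pass to a subsequence along which $Ns\to s_*\in[0,\infty]$. By \eqref{var}, $s=O(Ns^2)$, so $s_*>0$. Place the masses $\beta_{iv}/s$ at the points $i/N$ of $\R/\Z$. We may assume that these measures converge weakly to a measure $\mu$ of mass $\beta_*$. In the same way the masses $\alpha_{ju}/s$ give a measure $\mu'$ of mass $\alpha_*=1-\beta_*$. Put
$$\Theta(\xi)=\mu([\xi,\xi+\theta))-\theta\beta_*,\qquad \Theta'(\xi)=\mu'([\xi,\xi+\theta))-\theta\alpha_* .$$
These functions have mean zero. By \eqref{arc}, $f_{iv}/s\to\Theta(\xi)$ when $i/N\to\xi$, for $\xi$ outside a countable set. Likewise $g_{ju}/s\to\Theta'(\xi)$ when $j/N\to\xi$.

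Write each point as $x=iv=ju$, so that $i\equiv kj\pmod N$. The pairs $(i/N,j/N)$ become equidistributed, because $\theta$ is irrational. Also $e_x\le s/\sqrt N$ for all but $O(\sqrt N)$ points. So \eqref{con} gives, for the essential suprema,
\begin{equation}\label{sup}
\sup\Theta+\sup\Theta'\le\frac{\sqrt3m}{4s_*}.
\end{equation}

\emph{Suppose $s_*=\infty$.} Then $\Theta=\Theta'=0$ almost everywhere. As $\theta$ is irrational, all nonconstant Fourier coefficients of $\mu$ and $\mu'$ vanish. So these measures have no atoms, and the convergence is uniform: $\max(|f_x|+|g_x|)=o(s)$. By \eqref{con} and the zero mean, $\sum|f_x+g_x|=O(1)$. Summation by parts gives $\sum f_xg_x=\sum p_{x+v}q_{x+u}=O(s^2)$. Therefore $\sum(f_x^2+g_x^2)=o(s)$, contrary to \eqref{var}.

\emph{Suppose $s_*<\infty$.} Since $\Theta\ge-\theta\beta_*$ and $\Theta$ has mean zero, $\int\Theta^2\le\theta\beta_*\sup\Theta$. So \eqref{var} gives
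$$\alpha_*\le\tfrac23s_*\theta\beta_*\sup\Theta,\qquad \beta_*\le\tfrac23s_*\theta\alpha_*\sup\Theta' .$$
In particular, both masses are positive. Multiplying the two inequalities and using \eqref{sup}, we get $1\le\frac23\theta\cdot\frac{\sqrt3m}8$. This means $B-\sqrt3\ge4\sqrt3$, which is false for $B\le8$.

\subsection{A better packing for $B\ge9$}

Now $m$ may vary with $N$, and we write $\theta=k/N$. The vectors $\bu-k\bv$ and $\bu+(N-k)\bv$ are nonzero elements of $N\Z^2$, and $|\bu|=O(\sqrt N)$. So $k$ and $N-k$ tend to infinity, and
$$\tau=\frac{2\sin\gamma+0.01}{N\theta(1-\theta)}\to0 .$$
Let $u^\perp$ be the unit normal to $u$ on the side of $v$. Put $J=\tau u^\perp+\tau^2(\theta-\frac12)u$, and let $J'$ be its image under the reflection exchanging $u$ and $v$. Define $\varphi(iv)=\varphi'(iu)=-i/N$ for $0\le i<N$, and move the points to
$$y(x)=x+\varphi(x)J+\varphi'(x)J' .$$

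Then $U_x=u+\xi J+\xi'J'$, with $\xi\in\{-\theta,1-\theta\}$ and $\xi'\ge-1/N$. For both values of $\xi$ we have
$$|u+\xi J|^2\ge1+\tau^2\theta(1-\theta),\qquad \langle u+\xi J,J'\rangle=\tau(\sin\gamma+o(1)).$$
By the choice of $\tau$, it follows that $|U_x|>1$ for large $N$. Symmetrically, $|V_x|>1$.

Next, $W_x=w+\xi_1J-\xi_2J'$ with $\xi_1,\xi_2\ge\theta-1-1/N$. Projecting on $w$ gives
$$|W_x|\ge\omega-(2+o(1))(1-\theta)\tau\cos\tfrac\gamma2 .$$
We have $\omega-1\ge(\gamma-\frac\pi3)\cos\frac\gamma2$. Also $\gamma-\frac\pi3\ge\frac m{2N}$, because $\frac12-\cos\gamma=\frac{m\sin\gamma}{2N}$. So $|W_x|>1$ provided that
$$mk/N>8\sin\gamma+0.04+o(1).$$
For $B\ge11$ the left side exceeds $9$, by \eqref{B}. For $B=9$ or $10$ we have $m\le97$, so $\gamma\to\pi/3$. The left side then tends to $B-\sqrt3>7.26$, and the right side to less than $6.97$.

All other distances are at least $\sqrt2-o(1)$. So the minimal distance has increased, and the lattice is not optimal. This proves Theorem \ref{t3}. \qed

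\section{Conclusion}

Theorems \ref{t1} and \ref{t2} have no exceptional range of $N$. The number $N_0$ in Theorem \ref{t3} comes from a compactness argument, and we have no explicit value for it. In particular, the small members of the ten additional sequences, such as $N=12$, remain open. The conjectured packing for $N=9$ has excess $0.669\ldots$, beyond the range of Lemma \ref{l2}, so our method does not give a proof for that case.

\end{document}
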